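\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
Normal Forms of Evolution Equations\\ from the First Variation\par}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Popovych and Sergyeyev that a
nontrivial conservation law of density order at most one of a
$(1+1)$-dimensional evolution equation can be given the characteristic~$1$ by
a contact transformation. The transformation is written down in terms of the
extremals of the density and is verified by differentiating one integral. We
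also find all points near which the reduction is possible. The companion
results on pairs of conservation laws and on linear equations receive short
proofs as well.
\end{abstract}

\section{Introduction}

A conservation law of an evolution equation is easiest to use when its
density is the dependent variable itself. The right-hand side is then a total
derivative, and a potential can be introduced at once. It is therefore useful
to know when a change of variables achieves this, and how to find one.

The equations considered below are
\begin{equation}\label{evol}
u_t=F(t,x,u_0,u_1,\dots,u_n),\quad n\geqslant2,\quad F_{u_n}\ne0,
\end{equation}
with $u_j=\p^ju/\p x^j$.

Bryant and Griffiths~\cite{BG} used exterior differential systems to describe
the $t$-independent equations of order two that have conservation laws.
Popovych and Samoilenko~\cite{PSam} allowed dependence on~$t$, and
Foltinek~\cite{Fol} studied the third-order case. For arbitrary~$n$, the main
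theorem of Popovych and Sergyeyev \cite[Theorem~1]{PS} says that any
nontrivial conserved density $\rho(t,x,u,u_x)$ becomes equivalent to~$u$ after
a contact transformation. See~\cite{PB} for later work on equations with
prescribed conservation laws.

The proof in~\cite{PS}, like that of \cite[Lemma~4]{PSam}, treats the
transformation as an unknown. It derives a nonlinear system of partial
differential equations for three functions, replaces it by an equivalent
system, and eliminates one function. It then solves the compatibility
condition of the remaining overdetermined system, solves that system, and
establishes nondegeneracy by contradiction. Alternatively, one can regard
$\rho$ as a first-order Lagrangian on the line. The equivalence problems for
such Lagrangians were treated by Bryant~\cite{Bryant} and by Kamran and
Olver~\cite{KO}, and from this viewpoint the theorem can be deduced from the
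Darboux theorem and the Poincar\'e lemma, see Remark~\ref{RemDarboux}.

In the present paper the transformation is simply exhibited. Take the extremal
of~$\rho$ that passes through $(x,u)$ with slope~$u_x$, and follow it to a
fixed abscissa. \emph{Its height there is the new~$u$, and its momentum there,
with the sign reversed, is the new~$x$.} The only existence result needed is
the one for the initial value problem for an ordinary differential equation,
and the verification takes a few lines, see Theorem~\ref{ThmOne}.
Proposition~\ref{PropSharp} shows that every reducing transformation
integrates this equation, so this one step is intrinsic to the problem.

The idea behind the verification is classical. Initial data as new coordinates,
with the action as the generating function, go back to Hamilton and Jacobi,
see \cite[Chapter~9]{Arnold}. Differentiating the action along extremals
tangent to a curve is the computation behind the envelope theorem of Darboux,
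Zermelo and Kneser, see~\cite{Bolza}. Our contribution is the observation that
this computation alone proves the normal form theorem.

For completeness we also reprove the other theorems of~\cite{PS}, on two
conservation laws and on linear equations (Theorems~\ref{ThmTwo}
and~\ref{ThmLin}). The proof of Theorem~\ref{ThmOne} does not depend on them.

We write $p=u_x$, denote the total derivatives by $D_t$ and~$D_x$, and indicate
partial derivatives by subscripts. All functions are smooth. As in~\cite{PS},
the statements are local: a nonzero function is used near a point where it
does not vanish, and linear independence is assumed to persist under
restriction to open subsets.

\section{Contact transformations of evolution equations}\label{SecTrans}

This section and the next recall the standard notions in which the theorem is
stated. Up to a reparametrization of~$t$, which has no effect on densities,
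the contact transformations preserving the class~\eqref{evol}
are~\cite{Magadeev}
\begin{equation}\label{trans}
\tilde t=t,\quad \tilde x=X(t,x,u,p),\quad \tilde u=U(t,x,u,p),
\end{equation}
where $X$ and $U$ obey the contact condition
\begin{equation}\label{contact}
(U_x+pU_u)X_p=(X_x+pX_u)U_p
\end{equation}
and the nondegeneracy conditions
\begin{equation}\label{nondeg}
\rank\frac{\p(X,U)}{\p(x,u,p)}=2,\qquad (X_x+pX_u,\,X_p)\ne(0,0).
\end{equation}
The new slope $\tilde u_{\tilde x}=V(t,x,u,p)$ is determined by
$D_xU=VD_xX$; the second condition in~\eqref{nondeg} makes it finite. Higher
derivatives are computed with $D_{\tilde x}=(D_xX)^{-1}D_x$. The function
$\mu=U_u-VX_u$ has no zeros, by the rank condition, and the new right-hand
side is $\tilde F=\mu F+U_t-VX_t$. Point transformations are those with
$X_p=U_p=0$.

\section{Background on conservation laws}\label{SecCL}

A \emph{conserved vector} of~\eqref{evol} consists of a density~$\rho$ and a
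flux~$\sigma$, both functions of $t$, $x$ and finitely many~$u_j$, such that
$D_t\rho+D_x\sigma=0$ on solutions. Conserved vectors whose densities differ by
a total $x$-derivative define the same \emph{conservation law}~$\mathcal L$.
The least order of a density of~$\mathcal L$ is its \emph{density order}
$\ord_{\rm d}\mathcal L$. The \emph{characteristic} of~$\mathcal L$ is
\[
\gamma=\frac{\delta\rho}{\delta u}=\sum_j(-D_x)^j\rho_{u_j}.
\]
It vanishes identically if and only if $\rho$ is locally a total
$x$-derivative, in which case $\mathcal L$ is called \emph{trivial}. For
Theorems~\ref{ThmTwo} and~\ref{ThmLin} we also need the textbook
facts~\cite{Olver} that the operator $\sum_j\gamma_{u_j}D_x^j$ is formally
self-adjoint and that $\gamma$ is a \emph{cosymmetry}, i.e., a solution of
\begin{equation}\label{cosym}
\gamma_t+\sum_j\gamma_{u_j}D_x^jF+\sum_j(-D_x)^j(F_{u_j}\gamma)=0.
\end{equation}

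A conserved vector amounts to a form $\rho\,dx-\sigma\,dt$ that is closed on
solutions. Rewriting this form in the variables~\eqref{trans} gives the new
density $\tilde\rho=\rho/D_xX$. Thus the transformed conservation law has the
characteristic~$1$, i.e., $\tilde\rho=\tilde u+D_{\tilde x}\Phi$ for
some~$\Phi$, exactly when
\begin{equation}\label{goal}
\rho=UD_xX+D_x\Phi.
\end{equation}

\section{Normal forms for low-order conservation laws}\label{SecMain}

We use the basic theorem on ordinary differential equations
\cite[Chapter~V]{Hartman}: for smooth~$f$, the problem $y''=f(t,s,y,y')$,
$y(x)=u$, $y'(x)=p$ has a unique local solution $y(s)$, and this solution is
smooth in $(s,t,x,u,p)$. Primes denote derivatives in~$s$.

\begin{theorem}[{\cite[Theorem~1]{PS}}]\label{ThmOne}
Let $\mathcal L$ be a nontrivial conservation law of an equation~\eqref{evol}
with $\ord_{\rm d}\mathcal L\leqslant1$. Then a contact transformation maps
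this equation to an equation of the same class and $\mathcal L$ to a
conservation law with the characteristic~$1$. If $\ord_{\rm d}\mathcal L=0$, a
point transformation suffices.
\end{theorem}

\begin{proof}
Let $\rho(t,x,u,p)$ be a density of~$\mathcal L$ of the least order. If
$\rho_{pp}\equiv0$, subtracting $D_x\int\rho_p\,du$ removes~$p$, so
$\rho=\rho(t,x,u)$. Then $\rho_u\ne0$ by nontriviality, and we take $X=x$,
$U=\rho$.

Otherwise fix a point~$z$ at which $\rho_{pp}\ne0$, and let $c$ be its
$x$-coordinate. Near~$z$ the Euler--Lagrange equation $\delta\rho/\delta u=0$
has the form $u_{xx}=f(t,x,u,p)$. Let $y(s)=y(s;t,x,u,p)$ be its solution with
$y(x)=u$ and $y'(x)=p$. The momentum $\pi(s)=\rho_p(t,s,y,y')$ then satisfies
$\pi'=\rho_u(t,s,y,y')$. Define smooth functions of $(t,x,u,p)$ near~$z$ by
\begin{equation}\label{formula}
X=-\pi(c),\qquad U=y(c),\qquad S=\int_c^x\rho(t,s,y,y')\,ds.
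\end{equation}

All points $(x,u,p)$ on one solution give the same function~$y$, so $X$ and~$U$
are constant along solutions:
\[
X_x+pX_u=-fX_p,\qquad U_x+pU_u=-fU_p.
\]
This gives~\eqref{contact}. For $x=c$ we have $X=-\rho_p$ and $U=u$. Hence
$X_p\ne0$, $U_p=0$ and $U_u=1$ at~$z$, which gives~\eqref{nondeg}.

Finally, put $\eta(s)=D_xy(s)$, with $s$ held fixed. Then $\eta(c)=D_xU$.
Applying $D_x$ to the identity $y(x;t,x,u,p)=u$ yields $p+\eta(x)=p$, so
$\eta(x)=0$. Therefore
\[
D_xS=\rho+\int_c^x(\pi'\eta+\pi\eta')\,ds=\rho-\pi(c)\eta(c)=\rho+XD_xU,
\]
which is~\eqref{goal} with $\Phi=S-XU$.
\end{proof}

\begin{corollary}[{\cite[Corollary~2]{PS}}]\label{CorOne}
An equation~\eqref{evol} has a nontrivial conservation law of density order at
most one (resp.\ zero) if and only if a contact (resp.\ point) transformation
brings it to the form $\tilde u_{\tilde t}=D_{\tilde x}G$ with $G$ of
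order~$n-1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmOne} we can arrange that $(\tilde u,-G)$ is a conserved
vector for some~$G$. This means $\tilde F=D_{\tilde x}G$, and so $G$ has order
$n-1$. Conversely, the nontrivial density~$\tilde u$ corresponds to the density
$UD_xX$. Subtracting $D_x\int UX_p\,dp$ lowers its order to at most one. For a
point transformation, subtracting $D_x\int UX_u\,du$ lowers it to zero.
\end{proof}

\begin{remark}\label{RemDarboux}
The route through the Cartan form $\alpha=\rho\,dx+\rho_p(du-p\,dx)$ runs as
follows. The Darboux theorem for closed two-forms of constant rank gives
$d\alpha=dU\wedge dX$, and the Poincar\'e lemma gives $\alpha=U\,dX+d\Phi$;
both are needed with the parameter~$t$. One then derives~\eqref{contact} from
$(du-p\,dx)\wedge d\alpha=0$ and adjusts the pair $(X,U)$ to
meet~\eqref{nondeg}. The proof above needs neither result, and it produces $X$,
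$U$ and~$\Phi$ by formulas.
\end{remark}

The construction works at every point where $\rho_{pp}\ne0$. This makes it easy
to go slightly beyond~\cite{PS} and determine exactly where the reduction is
possible. The characteristic of a density $\rho(t,x,u,p)$ is
\[
\gamma=b-au_{xx},\qquad a=\rho_{pp},\qquad b=\rho_u-\rho_{xp}-p\rho_{up}.
\]

\begin{proposition}\label{PropSharp}
A contact transformation reducing $\gamma$ to~$1$ exists near a given point~$z$
of the $(t,x,u,p)$-space if and only if $(a,b)\ne(0,0)$ at~$z$. The components
$X$ and~$U$ of any such transformation are independent first integrals of the
ordinary differential equation $\gamma=0$.
\end{proposition}

\begin{proof}
Suppose that the transformation exists. Apply $\delta/\delta u$
to~\eqref{goal} and use $D_xU=VD_xX$ and $U_p=VX_p$. We obtain
\[
\gamma=U_uD_xX-X_uD_xU-D_x(U_pD_xX-X_pD_xU)=\mu D_xX,
\]
first on the dense set where $D_xX\ne0$ and then everywhere by continuity.
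Hence $(b,-a)=\mu(X_x+pX_u,X_p)\ne(0,0)$, and both $D_xX$ and $D_xU$ are
multiples of~$\gamma$.

Conversely, the case $a(z)\ne0$ is covered by~\eqref{formula}. If $b(z)\ne0$,
first apply the Legendre transformation $\tilde x=p$, $\tilde u=xp-u$,
$\tilde p=x$. The new density is $R\tilde u_{\tilde x\tilde x}$, where
$R=\rho(t,\tilde p,\tilde x\tilde p-\tilde u,\tilde x)$. Subtracting
$D_{\tilde x}K$, where $K_{\tilde p}=R$, leaves the first-order density
$\hat\rho=-K_{\tilde x}-\tilde pK_{\tilde u}$. The chain rule gives
$\hat\rho_{\tilde p}=-\rho_p-K_{\tilde u}$ and
$\hat\rho_{\tilde p\tilde p}=b$, so \eqref{formula} applies to~$\hat\rho$.
\end{proof}

For example, the density $u^2$ of the Korteweg--de Vries equation cannot be
reduced near a point with $u=0$. The local reading of Theorem~\ref{ThmOne} is
thus unavoidable.

\begin{theorem}[{\cite[Theorem~2]{PS}}]\label{ThmTwo}
If an equation~\eqref{evol} has linearly independent conservation laws
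$\mathcal L^{\rm I}$ and $\mathcal L^{\rm II}$ of density order zero, then a
point transformation maps them to conservation laws with the characteristics
$1$ and~$\tilde x$.
\end{theorem}

\begin{proof}
At fixed~$t$, a point transformation acts on a density
$\rho^0(t,x,u)+\rho^1(t,x,u)p$ as on the form $\rho^0dx+\rho^1du$, whose
differential is $\gamma\,du\wedge dx$. Hence it preserves density order zero
and the ratio $\lambda=\gamma^{\rm II}/\gamma^{\rm I}$ of the characteristics.
If $\lambda$ depended on~$t$ alone, \eqref{cosym} would give
$\lambda_t\gamma^{\rm I}=0$, contrary to linear independence. So we can take
$\lambda$ as the new~$x$, with the old $u$ or the old~$x$ as the new~$u$. In
these variables let $\rho^{\rm I}(t,x,u)$ be a density of~$\mathcal L^{\rm I}$.
The further change $\tilde x=x$, $\tilde u=\rho^{\rm I}$ makes the first
characteristic equal to~$1$, and therefore the second equal to
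$\lambda=\tilde x$.
\end{proof}

In the new variables, with tildes omitted, the fluxes of the densities $u$
and~$xu$ satisfy $D_x\sigma^{\rm I}=-F$ and $D_x\sigma^{\rm II}=-xF$. As
in~\cite{PS}, this yields the normal form $u_t=D_x^2H$ with
$H=\sigma^{\rm II}-x\sigma^{\rm I}$.

\section{Examples: two third-order equations}

We apply \eqref{formula} with $c=0$ to two densities considered in~\cite{PS}.

\begin{example}
The Harry Dym equation $u_t=u^3u_{xxx}$ has the density $\rho=p^2/u$. Its
extremals are the parabolas $y=(2u+p(s-x))^2/(4u)$, and $\pi=2y'/y$. Hence
\[
X=\frac{4p}{xp-2u},\qquad U=\frac{(xp-2u)^2}{4u},\qquad S=\frac{xp^2}{u}.
\]
As a check, $D_xS-\rho$ and $XD_xU$ both equal $xp(2uu_{xx}-p^2)/u^2$.
\end{example}

\begin{example}
The Schwarzian KdV equation $u_t=u_{xxx}-\frac32u_{xx}^2/u_x$ has the density
$\rho=1/p$, whose extremals are straight lines. We read off $X=p^{-2}$,
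$U=u-xp$ and $S=x/p$. Here $\mu=1$, $V=xp^3/2$ and
$\tilde F=F=D_{\tilde x}(-u_{xx}^2/p^3)$. For $p>0$ the new equation is
\[
\tilde u_{\tilde t}=D_{\tilde x}\left(\frac{-\tilde x^{-5/2}}
{4(2\tilde x\tilde u_{\tilde x\tilde x}+3\tilde u_{\tilde x})^2}\right).
\]
\end{example}

\section{The linear case}

Now let $F=\sum_{i=0}^nA^i(t,x)u_i$ with $A^n\ne0$. In~\cite{PS} even and
odd~$n$ are treated separately, the latter by a descending induction. A single
comparison of leading terms covers both. The device is borrowed from the
symbolic method of Gel'fand and Dikii~\cite{GD}, see also~\cite{SW}.

\begin{theorem}[{\cite[Theorems~3--5]{PS}}]\label{ThmLin}
Every cosymmetry of a linear equation~\eqref{evol} is affine in
$u_0,u_1,\dots$, and every conservation law has a conserved vector of degree at
most two in these variables. For even~$n$ the cosymmetries depend on $t$
and~$x$ only, and degree one suffices.
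\end{theorem}

\begin{proof}
To a function~$g$ of $t$, $x$ and finitely many~$u_j$ assign the polynomial
\[
g^{[d]}=\sum g_{u_{i_1}\dots u_{i_d}}\,\xi_1^{i_1}\cdots\xi_d^{i_d}.
\]
Since $[\p_{u_i},D_x]=\p_{u_{i-1}}$ for $i>0$ and $[\p_u,D_x]=0$, we have
\begin{equation}\label{symbol}
(D_xg)^{[d]}=(D_x+\xi_1+\dots+\xi_d)\,g^{[d]}.
\end{equation}
Let $\gamma$ be a cosymmetry with $\gamma^{[d]}\ne0$, and let $Q$ be the
homogeneous part of $\gamma^{[d]}$ of the highest degree~$m$. The function
$D_x^jF$ is linear in $u_0,u_1,\dots$ with the leading term $A^nu_{n+j}$.
Applying $g\mapsto g^{[d]}$ to~\eqref{cosym} and collecting the terms of degree
$m+n$ therefore gives
\[
A^n\bigl(\xi_1^n+\dots+\xi_d^n+(-\xi_1-\dots-\xi_d)^n\bigr)Q=0.
\]
The middle factor must be the zero polynomial. Its value at $(1,\dots,1)$ is
$d+(-d)^n$, which is nonzero for $d=2$, and also for $d=1$ if $n$ is even.
Thus $\gamma^{[2]}=0$ always, and $\gamma^{[1]}=0$ for even~$n$.

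A characteristic is therefore $\gamma=v(t,x)+\Gamma u$, where $\Gamma$ is a
formally self-adjoint linear differential operator, equal to zero for even~$n$.
It is the variational derivative of $\rho=vu+\frac12u\Gamma u$, so $\rho$ can
serve as the density. For the corresponding flux, $D_x\sigma$ has degree at
most two, and \eqref{symbol} forces $\sigma^{[3]}=0$. For even~$n$ it forces
$\sigma^{[2]}=0$ in the same way.
\end{proof}

\section{Conclusions}

Reducing a first-order conserved density to the dependent variable is the same
task as finding its extremals. Formula~\eqref{formula} turns the extremals into
a reducing contact transformation with no further integration. Conversely, by
Proposition~\ref{PropSharp}, any reducing transformation supplies a complete
set of first integrals of the Euler--Lagrange equation. The right-hand side~$F$
does not enter~\eqref{formula}, so one transformation serves all evolution
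equations that share the given density.

\end{document}
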